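\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.4ex}
\let\le\leqslant
\let\ge\geqslant
\DeclareMathOperator{\qn}{qn}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ltw}{ltw}
\DeclareMathOperator{\rtw}{rtw}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\title{Separating Layered Treewidth and Queue-Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs of bounded row treewidth have bounded queue-number and bounded nonrepetitive chromatic number. Bose, Dujmovi\'c, Javarsineh, Morin and Wood showed that graphs of layered treewidth 1 have unbounded row treewidth, and left open whether these two consequences still hold for such graphs. We show that both fail. For every $k$ we construct a graph with layered treewidth 1, treewidth and row treewidth $k$, and queue-number $2^{\Omega(k)}$. This is optimal up to the constant in the exponent. Even with no restriction on layered treewidth, the best previous lower bound was $k+1$. We also construct $n$-vertex graphs of layered treewidth 1 whose queue-number and nonrepetitive chromatic number are $(\log n)^{1-o(1)}$, nearly matching the known $O(\log n)$ upper bounds. The same construction shows that nonrepetitive chromatic number is not bounded by any polynomial in the treewidth.
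\end{abstract}

\section{Introduction}

Many graph parameters are bounded by a function of treewidth. Layered treewidth and row treewidth are two relaxations of treewidth that allow such results to be extended to planar graphs and beyond; see Section~\ref{Definitions} for definitions. Queue-number and nonrepetitive chromatic number are the standard examples.

Layered treewidth is due to Dujmovi\'c, Morin and Wood~\cite{DMW17} and Shahrokhi~\cite{Shahrokhi}. Every $n$-vertex graph of bounded layered treewidth has queue-number and nonrepetitive chromatic number $O(\log n)$~\cite{DFJW,DMW17}. Row treewidth, which originates in the product structure theorem of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW}, removes the logarithm. A graph of row treewidth $k$ has queue-number less than $3\cdot2^k$~\cite{DJMMUW} and nonrepetitive chromatic number at most $4^{k+1}$~\cite{DEJWW}.

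Bose, Dujmovi\'c, Javarsineh, Morin and Wood~\cite{BDJMW} proved that for each $k$ there is a graph with layered treewidth 1 whose treewidth and row treewidth equal $k$. (See \cite{HM,MSS} for recent related separations.) Their theorem does not tell us whether the logarithm is really needed. They asked whether graphs of bounded layered treewidth have bounded queue-number, and reduced this question, and its analogue for nonrepetitive colourings, to the case of layered treewidth 1; see also~\cite{HKW}. Our main result answers the first question by strengthening their theorem.

\begin{thm}\label{Main}
For each $k\in\N$ there is a graph with layered treewidth $1$, treewidth and row treewidth $k$, and queue-number $2^{\Omega(k)}$.
\end{thm}

Wiechert~\cite{Wiechert} proved that the maximum queue-number of a graph of treewidth $k\ge2$ lies between $k+1$ and $2^k-1$, and as far as we know these were the best bounds for large $k$. Theorem~\ref{Main}, which is proved in Section~\ref{SepQN}, shows that this maximum is $2^{\Theta(k)}$, even for graphs of layered treewidth 1.

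The graphs in Theorem~\ref{Main} are enormous. Section~\ref{SepPi} gives an independent construction that is close to the smallest possible, and that also applies to nonrepetitive colourings.

\begin{thm}\label{Small}
For all sufficiently large $n$ there is an $n$-vertex graph with layered treewidth $1$ whose queue-number and nonrepetitive chromatic number are both $\Omega(\log n/(\log\log n)^6)$.
\end{thm}

The maximum nonrepetitive chromatic number of a graph of treewidth $k$ is known to lie between $\binom{k+2}{2}$ and $4^k$~\cite{ACKKR,KP}. Wood's survey~\cite{Wood} asks whether it is polynomial in $k$. A different choice of parameters in the same construction shows that it is not.

\begin{thm}\label{Nonrep}
For each $k\in\N$ there is a graph with layered treewidth $1$, treewidth at most $k$, and nonrepetitive chromatic number $2^{\Omega(\sqrt k)}$.
\end{thm}

\section{Definitions}\label{Definitions}

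Graphs are finite and simple, and logarithms are binary.

\subsection*{Layered Treewidth and Row Treewidth}

A \emph{tree-decomposition} of a graph $G$ assigns a \emph{bag} of vertices of $G$ to each node of a tree, so that the ends of each edge share a bag, and the bags containing any given vertex form a nonempty subtree. The \emph{treewidth} $\tw(G)$ is the least $k$ for which $G$ has a tree-decomposition with bags of size at most $k+1$. A \emph{layering} of $G$ is a partition of $V(G)$ into a sequence of \emph{layers} such that each edge lies within a layer or between consecutive layers. The \emph{layered treewidth} $\ltw(G)$ is the least $k$ for which $G$ has a tree-decomposition and a layering in which each bag meets each layer at most $k$ times. The \emph{row treewidth} $\rtw(G)$ is the least treewidth of a graph $H$ such that $G$ is contained in the strong product of $H$ and a path. In particular, $\rtw(G)\le\tw(G)$.

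\subsection*{Queue Layouts and Nonrepetitive Colourings}

Given a linear order $<$ on $V(G)$, edges $uv$ and $xy$ are \emph{nested} if $u<x<y<v$. A \emph{$q$-queue layout} consists of such an order and a partition of $E(G)$ into $q$ \emph{queues}, none containing two nested edges. The \emph{queue-number} $\qn(G)$ is the least possible $q$. Heath and Rosenberg~\cite{HR} showed that every order on $V(G)$ has $\qn(G)$ pairwise nested edges.

A \emph{step} is an ordered pair $(u,v)$ of adjacent vertices. Its \emph{type} in a $q$-queue layout records the queue of $uv$ and whether $u<v$, so there are $2q$ types. If two steps have the same type, then so do their reverses. Since edges in a queue are not nested, we have the following.

\begin{obs}\label{Order}
If steps $(u,v)$ and $(u',v')$ have the same type and $u<u'$, then $v\le v'$.
\end{obs}

A vertex colouring is \emph{nonrepetitive} if there is no path $v_1,\dots,v_{2t}$ in which $v_i$ and $v_{t+i}$ have the same colour for all $i\le t$. The \emph{nonrepetitive chromatic number} $\pi(G)$ is the least number of colours in such a colouring of $G$.

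\subsection*{Entropy}

All random variables take finitely many values. We write $\HH$ for entropy and $\II$ for mutual information, and use their basic properties~\cite{CT}: the chain rule, nonnegativity, and the fact that conditioning does not increase entropy. The binary entropy function is denoted by $h$.

\section{Separating Layered Treewidth and Queue-Number}\label{SepQN}

Theorem~\ref{Main} follows from two lemmas. Lemma~\ref{Transfer} turns any lower bound on queue-number in terms of treewidth into one for graphs of layered treewidth 1, with only a polynomial loss. Lemma~\ref{Exponential} supplies an exponential lower bound in terms of treewidth.

\subsection{Reducing to Layered Treewidth 1}

\begin{lem}\label{Transfer}
For every graph $H$ with $\tw(H)<k$ there is a graph $G$ with $\ltw(G)=1$ and $\tw(G)<6k$ such that $(2\qn(G)+1)^9\ge\qn(H)/k^2$.
\end{lem}

\begin{proof}
Fix a tree-decomposition of $H$ and a $k$-colouring of $H$ in which the vertices of each bag have distinct colours. The graph $G$ has layers $1,\dots,6k$. Let $Z$ be a set of $2m\le2k$ vertices lying in distinct even layers. We \emph{extend} $Z$ as follows.
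\begin{itemize}
\item If $m<k$, add a new copy of $V(H)$, and place its colour classes in $k$ distinct even layers that avoid $Z$. For each edge $xy$ of this copy of $H$, extend $Z\cup\{x,y\}$. (The edge $xy$ is not added to $G$.)
\item If $m=k$, add a new \emph{terminal path} $p_1,\dots,p_{6k}$ with $p_a$ in layer $a$. Join the vertex of $Z$ in layer $2i$, if there is one, to $p_{2i-1}$.
\end{itemize}
Let $G$ be obtained by extending the empty set.

Each extension has a tree-decomposition in which every bag meets every layer at most once and some bag contains $Z$. Indeed, for $m=k$ use the bags $Z\cup\{p_1,p_3,\dots,p_{6k-1}\}$ and $\{p_1,\dots,p_{6k}\}$. For $m<k$, add $Z$ to every bag of $H$, and attach the decomposition for $Z\cup\{x,y\}$ to a bag containing $x$ and $y$. Hence $\ltw(G)=1$ and $\tw(G)<6k$.

Consider a $q$-queue layout of $G$, and let $M:=\lceil\qn(H)/k^2\rceil$. Sort a copy of $V(H)$ by colour, keeping the order of the layout within each colour class. Among $\qn(H)$ pairwise nested edges of $H$, at least $M$ join the same two classes. So in each copy we can \emph{mark} edges $x_1y_1,\dots,x_My_M$ of $H$ such that $x_1<\dots<x_M$ lie in one layer and $y_1>\dots>y_M$ lie in another. Following only marked edges through the recursion leads to $M^k$ terminal paths.

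The \emph{signature} of a terminal path lists the type of each step $(p_a,p_{a+1})$ and, for each $i$, the type of the step from $p_{2i-1}$ to $Z$ or the fact that there is no such step. There are at most $(2q+1)^{9k}$ signatures. Suppose that two of our $M^k$ paths, $(p_a)$ and $(p'_a)$, have the same signature, with $p_1<p'_1$. The paths are disjoint, so $p_a<p'_a$ for all $a$ by Observation~\ref{Order}. Hence $z\le z'$ whenever $z$ and $z'$ are in the same layer and belong to the sets $Z$ and $Z'$ of the two paths. But where the two recursions diverge, they use distinct marked edges of one copy of $H$, and these violate the inequality in one of their two layers. Thus $M^k\le(2q+1)^{9k}$.
\end{proof}

\subsection{Queue Layouts Give Nested Partitions}

Let $T$ be a rooted tree, and let $T_p$ be the set consisting of a node $p$ and its descendants. A \emph{$T$-graph} is a graph $H$ with spanning tree $T$ in which every edge joins a node to one of its ancestors. In this subsection edges are written with the ancestor first.

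For $N\in\N$, let $H^{[N]}$ have a vertex $(v,\sigma)$ for each node $v$ and each sequence $\sigma\in\{1,\dots,N\}^{\operatorname{depth}(v)}$. Join $(u,\rho)$ to $(v,\sigma)$ if $uv\in E(H)$ and $\rho$ is a prefix of $\sigma$. In other words, every branch of $T$ is recursively replaced by $N$ copies. The next lemma extracts all that we need from a queue layout of this graph. The relations in its proof are foldings in the sense of Stallings~\cite{Stallings}.

\begin{lem}\label{Folding}
Let $H$ be a $T$-graph such that $\qn(H^{[N]})\le q$ for all $N$. Then there is a colouring of $E(H)$ with $2q$ colours, and an equivalence relation $\sim_p$ on $T_p$ for each node $p$, with the following properties. Here $xy$ and $x'y'$ denote any two edges of the same colour with $y,y'\in T_p$.
\begin{enumerate}[(a),font=\upshape]
\item If $p'$ is the parent of $p$ and $u\sim_pv$, then $u\sim_{p'}v$.
\item If $x,x'\in T_p$, then $x\sim_px'$ if and only if $y\sim_py'$.
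\item If $x\notin T_p$ and $y\sim_py'$, then $x=x'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K:=2^{|V(T)|^2}$, $N:=2K+3$ and $N':=N(2q)^{|E(H)|}$. Take a $q$-queue layout of $H^{[N']}$, and give each edge the type of its downward step. We prune from the leaves upwards, maintaining that the type of an edge whose lower end is in the remaining subtree of a processed vertex depends only on the corresponding edge of $H$. This dependence has at most $(2q)^{|E(H)|}$ possible patterns. So at the next vertex we can keep, for each child in $T$, some $N$ of its $N'$ copies with the same pattern. We obtain a layout of $H^{[N]}$ in which all copies of an edge have the same type. Use this type as the colour of the edge.

Let $\sim_p$ be the smallest equivalence relation on $T_p$ satisfying (b). Minimality gives (a).

For (c), fix a copy of the parent of $p$, together with its ancestors. Below it take $N$ disjoint copies of $H[T_p]$, one for each copy of $p$, and write $u^i$ for the $i$-th copy of $u\in T_p$. Number them so that $p^1<\dots<p^N$. Since $H[T_p]$ is connected, Observation~\ref{Order} gives $u^1<\dots<u^N$ for every $u\in T_p$.

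Say $u,v\in T_p$ are \emph{$m$-close} if $u^i\le v^{i+m}$ and $v^i\le u^{i+m}$ for all $i\le N-m$. If $u,v$ are $m$-close and $v,w$ are $m'$-close, then $u,w$ are $(m+m')$-close. By Observation~\ref{Order}, if the upper ends of two edges of $H[T_p]$ with the same colour are $m$-close, then their lower ends are $(m+1)$-close, and vice versa. The relation $\sim_p$ arises from equality by at most $|V(T)|^2$ applications of transitivity or (b). So equivalent nodes are $K$-close.

In the setting of (c), it follows that $y^1<(y')^{K+2}<y^N$. The copies of $xy$ at $y^1$ and $y^N$ both end at the fixed copy of $x$. By Observation~\ref{Order}, so does the copy of $x'y'$ at $(y')^{K+2}$. Hence $x'=x$.
\end{proof}

\subsection{Queue-Number can be Exponential in Treewidth}

This subsection proves the following result.

\begin{lem}\label{Exponential}
For every integer $\ell\ge2$ there is a graph with treewidth at most $5\cdot2^{14}\ell$ and queue-number greater than $2^\ell$.
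\end{lem}

The graph records all possible histories of a knockout tournament whose results are announced late. By Lemma~\ref{Folding}, the equivalence classes of a late winner must almost predict the earlier winners. We show that each round either makes this prediction harder, or makes the classes of different winners disagree more. Both effects are limited by $O(\log q)$ bits.

\subsubsection*{The Construction}

Let $B:=2^7$, and let $n$ be a large multiple of $B^\ell$. Call $0,\dots,n-1$ \emph{times}. For $0\le r\le\ell$, the \emph{block} of \emph{level} $r$ and \emph{index} $i$ is the interval of times $[iB^r,(i+1)B^r)$. If $r\ge1$, then this block has a \emph{choice}, which picks one of its $B$ sub-blocks of level $r-1$ and \emph{eliminates} the times in the others. This choice is \emph{announced} at time $(i+5B)B^r$, or never if this is at least $n$. (This schedule resembles the exponential histograms of Datar, Gionis, Indyk and Motwani~\cite{DGIM}.)

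Let $T$ be the tree whose nodes at depth $t<n$ are the possible lists of all choices announced by time $t$, where each node extends its parent. Let $H$ be the $T$-graph in which a node at depth $t$ is adjacent to its ancestor at depth $s$ whenever $t-s\le5B^{\ell+1}$ and no choice in its list eliminates $s$.

For $1\le r<\ell$, among the times $s$ with $5B^{r+1}<t-s\le5B^{r+2}$, at most one in each level-$r$ block is not yet eliminated at time $t$. Each such range therefore contributes at most $5B^2$ ancestors adjacent to a given node $p$ at depth $t$, as does the range $t-s\le5B^2$. Moreover, an ancestor of $p$ with a neighbour in $T_p$ is adjacent to $p$. So the sets consisting of a vertex and its adjacent ancestors form a tree-decomposition of $H^{[N]}$, and
\[
\tw(H^{[N]})\le5B^2\ell\qquad\text{for all }N.
\]
Let $q:=2^\ell$, and suppose for a contradiction that $\qn(H^{[N]})\le q$ for all $n$ and $N$. For each $n$, fix the colouring and relations from Lemma~\ref{Folding}.

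Make all choices independently and uniformly at random. Let $v_t$ be the resulting node at depth $t$. Let $F(t)$ be the list of choices of all blocks contained in $[0,t)$, whether announced or not. Then $F(t)$ determines $v_t$. The \emph{winner} $\tau_X$ of a block $X$ is the time reached by following the choices down from $X$.

\subsubsection*{Measuring Prediction}

A \emph{process} is a sequence of random variables $U(t)$ such that $U(t)$ determines both $F(t)$ and $U(t-1)$. For processes $U,V$ and an interval $J=[a,b)$, define
\[
c_J(U,V):=\sum_{t\in J}\II\big(U(t);V(t+1)\mid V(t)\big).
\]
This is a form of Massey's directed information~\cite{Massey}, and measures how much $U$ helps to predict $V$. It is nonnegative and additive in $J$. The term for $t$ equals $\HH(U(t)\mid V(t))-\HH(U(t)\mid V(t+1))$, so the chain rule gives
\begin{equation}\label{Identity}
c_J(U,V)=\HH\big(U(a)\mid V(a)\big)+\sum_{t\in J}\HH\big(U(t+1)\mid U(t),V(t+1)\big)-\HH\big(U(b)\mid V(b)\big).
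\end{equation}

\begin{lem}\label{Information}
Let $U,V,W$ be processes and let $J=[a,b)$.
\begin{enumerate}[(a),font=\upshape]
\item If $F(b)$ determines $U(b)$ or $V(b)$, then $c_J(U,V)\le c_J(U,W)+c_J(W,V)$.
\item Conditioning every term of $c_J(U,V)$ on a random variable $A$ increases the sum by at most $\HH(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the chain rule,
\[
\II(U(t);V(t+1)\mid V(t))\le\II(W(t);V(t+1)\mid V(t))+\II(U(t);V(t+1)\mid V(t),W(t)).
\]
So $c_J(U,V)\le c_J(W,V)+c_J(U,(V,W))$. Compare $c_J(U,(V,W))$ with $c_J(U,W)$ using \eqref{Identity}. The additional conditioning does not increase the positive terms. By the hypothesis of (a), it does not change the negative term. This proves (a).

Conditioning on $A$ increases the term for $t$ by
\[
\II(A;V(t+1)\mid U(t),V(t))-\II(A;V(t+1)\mid V(t)),
\]
which is at most $\II(A;U(t+1),V(t+1)\mid U(t),V(t))$. These upper bounds sum to at most $\HH(A)$, proving (b).
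\end{proof}

Let $X=[a_0,b)$ be a block with winner $\tau$. For $t\le\tau$, let $[v_\tau]_t$ be the class of $v_\tau$ under $\sim_{v_t}$. For $t\le b$, define
\[
X(t):=\begin{cases}(F(t),[v_\tau]_t)&\text{if }t\le\tau,\\(F(t),\tau)&\text{if }t>\tau,\end{cases}
\qquad
X^+(t):=\begin{cases}X(t)&\text{if }t\le\tau,\\F(b)&\text{if }t>\tau,\end{cases}
\]
and $X^-(t):=(F(t),\min\{\tau,t\})$. Values from different cases are regarded as distinct. By Lemma~\ref{Folding}(a), $X$, $X^+$ and $X^-$ are processes. All three are determined by $F(b)$. For later blocks $Y,Z$ of the same level, for $a\le a_0$, and for an interval $J$ preceding $Y$ and $Z$, let
\begin{align*}
\beta(X,Y)&:=c_{[a_0,b)}(X^-,Y),\\
\delta_a(X,Y)&:=c_{[a,b)}(X,Y)+c_{[a,b)}(Y,X^+),\\
\lambda_J(Y,Z)&:=c_J(Y,Z)+c_J(Z,Y).
\end{align*}
Informally, $\beta$ is the difficulty of predicting the winner of $X$ from the classes of the winner of $Y$, while $\delta$ and $\lambda$ measure disagreement between the classes of two winners.

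\begin{lem}\label{Rules}
Let $X=[a_0,b)$, $Y$ and $Z$ be distinct blocks of the same level, in this order, and let $a'\le a\le a_0$.
\begin{enumerate}[(a),font=\upshape]
\item $\delta_{a'}(X,Y)=\delta_a(X,Y)+\lambda_{[a',a)}(X,Y)$.
\item $\beta(X,Z)\ge\beta(X,Y)-\lambda_{[a_0,b)}(Y,Z)$ and $\delta_a(X,Z)\ge\delta_a(X,Y)-\lambda_{[a,b)}(Y,Z)$.
\end{enumerate}
Suppose further that the indices of $X$ and $Y$ differ by at most $4B$.
\begin{enumerate}[(a),font=\upshape,start=3]
\item If the level is $\ell$, then $\beta(X,Y)\le\log(2q)$ and $\delta_a(X,Y)\le2\log(2q)$.
\item If the level is positive, and $X_1,\dots,X_B$ and $Y_1,\dots,Y_B$ are the sub-blocks of $X$ and $Y$ in order, then
\[
\beta(X,Y)\ge\avg_{i,j}\beta(X_i,Y_j)+\tfrac{11}{2}
\qquad\text{and}\qquad
\delta_a(X,Y)\ge\avg_{i,j}\delta_a(X_i,Y_j)-28.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds since $X^+(t)=X(t)$ for $t\le a_0$. For (b), apply Lemma~\ref{Information}(a) with $W=Z$ to the pairs $(X^-,Y)$, $(X,Y)$ and $(Y,X^+)$.

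We next prove (c). The time $\tau_X$ is never eliminated, so $v_{\tau_X}v_{\tau_Y}$ is an edge of $H$. Let $C$ be its colour. By Lemma~\ref{Folding}(b) and (c), $Y(t)$ and $C$ determine $X(t)$, and hence $X^-(t)$, for $t\le b$. So $\beta(X,Y)$ and $c_{[a,b)}(X,Y)$ are both at most
\[
\sum_{t<b}\II(C;Y(t+1)\mid Y(t))\le\HH(C)\le\log(2q).
\]
If $t\le\tau_X$, then $X^+(t)$ and $C$ determine $Y(t)$ by Lemma~\ref{Folding}(b). If $t>\tau_X$, then $X^+(t+1)=X^+(t)$. So $c_{[a,b)}(Y,X^+)\le\sum_{t<b}\II(C;X^+(t+1)\mid X^+(t))\le\log(2q)$ as well.

For (d), let $A=(A_X,A_Y)$ be the choices of $X$ and $Y$. Neither is announced before $Y$ ends. Thus, up to time $b$, the processes of the sub-blocks involve $A$ only through the coordinate $A_X$ of $F(b)$, and $A$ is independent of everything else in them.

By Lemma~\ref{Information}(b), conditioning on $A$ increases $\delta_a(X,Y)$ by at most $2\HH(A)=28$. Given $A=(i,j)$, the processes $X$ and $Y$ agree with $X_i$ and $Y_j$ until the end of $X_i$. If $t\le\tau_X$, then $X^+(t)=X_i^+(t)$, and $X^+(t+1)$ determines $X_i^+(t+1)$. If $t>\tau_X$, then both these processes have become constant and contribute nothing. Discarding the terms after $X_i$, we see that $\delta_a(X,Y)\ge\delta_a(X_i,Y_j)$ in the conditioned space. The right-hand side has the same value without conditioning, since an independent coordinate in the predicted variable does not affect mutual information. This proves the second inequality.

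It remains to bound $\beta$. By \eqref{Identity},
\begin{equation}\label{Birth}
\beta(X,Y)=\sum_{t\in X}\HH\big(\one_{\tau_X=t}\mid\min\{\tau_X,t\},Y(t+1)\big).
\end{equation}
Write $\tau_i:=\tau_{X_i}$ and $m_i:=B-i+1$. For $t\in X_i$, let $p_{t,j}:=\Pr(\tau_i=t\mid\tau_i\ge t,\,Y_j(t+1))$. Applied to the sub-blocks, \eqref{Birth} says that $\beta(X_i,Y_j)=\sum_{t\in X_i}\EE[\one_{\tau_i\ge t}\,h(p_{t,j})]$.

In the term of \eqref{Birth} for $t\in X_i$, condition also on $A_Y$ and on whether the event $\{A_X\ge i,\ \tau_i\ge t\}$ occurs, and keep only the contribution of this event. By the independence of $A$, the term is at least
\[
\frac{m_i}{B}\avg_j\EE\big[\one_{\tau_i\ge t}\,h(p_{t,j}/m_i)\big].
\]
(For $t=b-1$, where $F(t+1)$ contains $A_X$, this is trivial because $m_i=1$ and $p_{t,j}\in\{0,1\}$.) The function $-(1-p)\log(1-p)$ is concave and vanishes at $0$, which gives $m\,h(p/m)\ge h(p)+p\log m$ for $m\ge1$. Also $\sum_{t\in X_i}\EE[\one_{\tau_i\ge t}\,p_{t,j}]=1$. Summing over $t$,
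\[
\beta(X,Y)\ge\avg_{i,j}\beta(X_i,Y_j)+\tfrac1B\log B!,
\]
and $\frac1B\log B!\ge\log(B/e)>\frac{11}2$.
\end{proof}

\subsubsection*{Each Level Costs Two Bits}

\begin{proof}[Proof of Lemma~\ref{Exponential}]
Fix a level $r$, and now let $X_i$ be its block of index $i$. For $i<j$, let $\delta(i,j;w):=\delta_a(X_i,X_j)$, where $a$ is the first time in $X_{i-w}$. Define
\begin{align*}
f(i,j)&:=\beta(X_i,X_j)+\tfrac1{16}\big(\delta(i,j;1)+\delta(i,j;5)\big),\\
f^*(i,j)&:=\beta(X_i,X_j)+\tfrac1{16}\big(\delta(i,j;B)+\delta(i,j;5B)\big).
\end{align*}
Call $(i,j)$ \emph{old} if $2\le j-i\le4B$, and \emph{new} if $2\le\lfloor j/B\rfloor-\lfloor i/B\rfloor\le4B$. Let $\Phi_r$ be the average of $f$ over old pairs.

Each quantity $c_{[a,b)}(U,V)$ used below is at most $\HH(V(b)\mid V(a))$. Given $F(a)$, the variable $V(b)$ depends on a number of choices bounded in terms of $\ell$. So these quantities are bounded independently of $n$. We may therefore ignore indices within a bounded distance of either end of the range, at the cost of errors $o(1)$ in our averages as $n\to\infty$.

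Let $r<\ell$. Since $\frac{11}2-\frac{2\cdot28}{16}=2$, Lemma~\ref{Rules}(a) and (d) give
\begin{equation}\label{Collapse}
\Phi_{r+1}\ge\avg_{(i,k)\text{ new}}f^*(i,k)+2-o(1).
\end{equation}
We claim that this average is at least $\Phi_r-o(1)$. Write $\lambda(m;j,k):=\lambda_{X_m}(X_j,X_k)$. For $i<j<k$, Lemma~\ref{Rules}(b) and (a) give, respectively,
\begin{align}
f(i,k)&\ge f(i,j)-\frac98\sum_{m=i-5}^{i}\lambda(m;j,k),\label{Loss}\\
f^*(j,k)&\ge f(j,k)+\frac1{16}\sum_{m=j-5B}^{j-2}\lambda(m;j,k).\label{Gain}
\end{align}
For \eqref{Gain}, compare $w=5B$ with $w=1$, and $w=B$ with $w=5$. We use the gains in \eqref{Gain} to pay for the losses in \eqref{Loss}.

Fix $i$. There are $4B-1$ old pairs $(i,j)$ and $B(4B-1)$ new pairs $(i,k)$. Give each old pair capacity $B$, and distribute one unit of mass from each new pair as follows.
\begin{itemize}
\item If $k-i\le4B$, then $(i,k)$ is also old. Send its mass to itself.
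\item If $4B<k-i<6B$, spread the mass evenly over the pairs $(i,j)$ with $2\le j-i\le2B$.
\item If $k-i\ge6B$, spread the mass over all old pairs $(i,j)$, in proportion to the capacity left by the first two rules.
\end{itemize}
Each of the first two rules uses at most one unit of any capacity. So every old pair receives exactly $B$ units. Under the last two rules, $(i,k)$ sends at most $1/B$ to any one pair $(i,j)$. In that case $i<j\le k-2B$, so $(j,k)$ is new.

Weight \eqref{Loss} by the mass sent from $(i,k)$ to $(i,j)$, and sum. The first rule incurs no loss. A term $\lambda(m;j,k)$ appears only if $(j,k)$ is new and $j-5B\le m\le j-2$, and then for at most six values of $i$. Its total coefficient is at most $\frac98\cdot\frac6B<\frac1{16}$. Adding \eqref{Gain} over all new pairs proves the claim.

By \eqref{Collapse}, $\Phi_{r+1}\ge\Phi_r+2-o(1)$. Since $\Phi_0\ge0$, Lemma~\ref{Rules}(c) gives
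\[
2\ell-o(1)\le\Phi_\ell\le\tfrac54\log(2q)=\tfrac54(\ell+1).
\]
This is a contradiction for $\ell\ge2$ and large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Apply Lemma~\ref{Exponential} with $\ell$ a small constant multiple of $k$, and then Lemma~\ref{Transfer}. For large $k$ we obtain a graph with layered treewidth 1, treewidth at most $k$, and queue-number $2^{\Omega(k)}$. Its queue-number already forces row treewidth $\Omega(k)$. To make the treewidth and row treewidth exactly $k$, take the disjoint union with the graph of Bose et al.~\cite{BDJMW} mentioned in the introduction. That graph alone handles small $k$.
\end{proof}

\section{Small Examples and Nonrepetitive Colourings}\label{SepPi}

This section proves Theorems~\ref{Small} and~\ref{Nonrep}. We again use a tournament, but in place of equivalence classes we work directly with the sequences of colours along paths. Fix $g,j,\ell,m\in\N$, and let
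\[
Q:=2^g,\quad s:=j(\ell+1),\quad L:=3\ell+3m+2s,\quad N:=2smj2^\ell LQ^{L+2}+1.
\]

\begin{lem}\label{Parameters}
If $Q\ge\max\{2j+1,m+1\}$ and $\ell(j-2g)>g(j+2+3s/m)$, then there is a graph $G$ with
\[
\ltw(G)=1,\qquad\tw(G)\le\ell+2s+1,\qquad\log|V(G)|=O(m2^\ell\log N),
\]
such that $\qn(G)>Q/2$ and $\pi(G)>Q$.
\end{lem}

\subsection{The Construction}

We build $G$ on layers $0,\dots,\ell+2s+1$ by a procedure that keeps at most one \emph{current} vertex in each layer. To \emph{add} a vertex in a layer means to create a vertex, join it to the current vertices of the neighbouring layers, and make it the current vertex of its layer. To \emph{branch} means to split into several copies of the procedure, which share the vertices created so far and then continue separately. The states of the procedure form a rooted tree, and the sets of current vertices are the bags of a tree-decomposition of $G$. So $\ltw(G)=1$ and $\tw(G)\le\ell+2s+1$. A \emph{run} is a path of states from the root to a leaf.

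Divide the last $2s$ layers into $s$ consecutive pairs, called \emph{slots}. Each slot has a path called its \emph{tooth}, initially empty, whose newest vertex is its \emph{tip}. If the tooth has $t-1$ vertices, then a \emph{candidate} in this slot has \emph{height} $t$, and is added in the first layer of the slot if $t$ is odd and in the second if $t$ is even. It is thus adjacent to the tip, which remains current. A candidate is later either \emph{discarded}, or \emph{committed} by appending it to the tooth. Until then its slot is \emph{busy}.

We define subroutines $\Pi_0,\dots,\Pi_\ell$. Each outputs $j$ candidates, and the last vertex added by $\Pi_r$ is in layer $r$ and is called its \emph{hub}.
\begin{itemize}
\item $\Pi_0$: Add candidates in the first $j$ slots that are not busy. Branch $N$ ways and add a hub in layer $0$. Output the $j$ candidates.
\item $\Pi_{r+1}$: Execute $\Pi_r$, with hub $v_1$. Add a vertex $u$ in layer $r+1$. Execute $\Pi_r$ again, with hub $v_2$. Branch $N$ ways and add a hub $v$ in layer $r+1$. Finally, branch over the $\binom{2j}{j}$ ways to output $j$ of the $2j$ candidates just obtained and to discard the others.
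\end{itemize}
By induction, $\Pi_r$ keeps at most $j(r+1)\le s$ slots busy at once.

The main procedure is as follows. For $i=1,\dots,m$, execute $\Pi_\ell$ with hub $v_i$, commit its output, and add a vertex $u_i$ in layer $\ell+1$. Then add vertices in layers $\ell+2,\dots,\ell+2s$ in this order. Together with $u_m$ they form a path, called the \emph{spine}. Each tip is adjacent to the spine vertex in the preceding layer.

Each run adds $O(mj2^\ell)$ vertices and branches at most $4m2^\ell$ times, each time into at most $N$ copies. This gives the bound on $|V(G)|$.

Direct the path $v_1,u,v_2,v$ in each execution of $\Pi_{r+1}$, and the path $v_1,u_1,v_2,\dots,v_m,u_m$ in the main procedure. Within a run, each hub now has a unique directed path to $u_m$, called its \emph{route}. A \emph{probe} from a hub $v$ is a path that, in some run containing $v$, follows the route of $v$, continues along the spine, steps from the spine to a tip in the next layer, and follows that tooth backwards, stopping at any vertex of the tooth. Probes from $u_m$ are defined in the same way, with an empty route. Every probe has at most $L$ steps.

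\subsection{Some Hub is Clean}

Suppose that $G$ has a $(Q/2)$-queue layout or a nonrepetitive $Q$-colouring. \emph{Label} each step $(x,y)$ by its type in the first case, and by the colour of $y$ in the second. There are $Q$ labels. The \emph{word} of a probe consists of its slot, the final length of the tooth that it uses, and its sequence of labels. There are at most $smQ^{L+1}$ words.

For a hub $v$, let $C_v$ be the set of all candidates added during the execution whose hub is $v$. So $|C_v|\le j2^\ell$. Call $v$ \emph{clean} if, whenever a probe from $v$ ends at some $x\in C_v$, every probe from $v$ with the same word ends at $x$.

\begin{lem}\label{Clean}
Among the $N$ hubs added after an $N$-way branching, at least one is clean.
\end{lem}

\begin{proof}
These hubs share the same set $C_v$. Suppose that one of them, $v$, is not clean. Then there are probes $a_0,\dots,a_t$ and $a'_0,\dots,a'_t$ from $v$ with the same word $w$, where $a_t=x\in C_v$ and $a'_t\ne x$.

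For each position on the route or spine, $w$ determines the stage of the procedure at which the vertex in that position is added. For each position on the tooth, $w$ determines the slot and height. So the two probes can share a vertex only in the same position. Let $i<t$ be the last position where they do. No candidate is committed between the addition of $x$ and that of $v$, so every vertex higher than $x$ in its slot is added after $v$. Hence all vertices of both probes, except possibly $a_t$ and $a'_t$, belong only to the branch of $v$.

Suppose that none of the $N$ hubs is clean. By the choice of $N$, three of them have the same $w$, $x$ and $i$, and (in the case of a colouring) the same colour.

In a queue layout, take a probe with word $w$ ending at $x$ from the first and last of these three hubs, and one ending at some $x'\ne x$ from the middle hub. These probes are disjoint except at their last vertices. Applying Observation~\ref{Order} along them gives $x\le x'\le x$, a contradiction.

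In a colouring, let $a,a'$ and $b,b'$ be the pairs of probes for two of the hubs. Then
\[
\underbrace{a'_t,\dots,a'_{i+1},a_i,a_{i+1},\dots,a_{t-1}},\ 
\underbrace{b_t,\dots,b_{i+1},b_i,b'_{i+1},\dots,b'_{t-1}}
\]
is a path, since $b_t=a_t=x$. Its two halves have the same sequence of colours, again a contradiction.
\end{proof}

\subsection{The Winners are Hard to Guess}

A \emph{test} is a finite set $S$ of words (with no bound on their length). Let $v$ be a hub or $u_m$, and let $C$ be a set of candidates. Say $S$ \emph{selects $Y$ from $C$ at $v$} if every word of $S$ is the word of some probe from $v$, and $Y$ is exactly the set of vertices of $C$ that end a probe from $v$ with word in $S$. A test selects at most one set from $C$ at $v$. For a sequence $\gamma$ of labels, let $\gamma S$ be obtained by prefixing $\gamma$ to the label sequence of each word of $S$.

\begin{obs}\label{Pullback}
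Let $v$ be a clean hub, let $v'$ be a later hub or $u_m$ on a route of $v$, and let $\gamma$ be the sequence of labels from $v$ to $v'$. If $S$ selects $Y$ from a set $C\supseteq C_v$ at $v'$, then $\gamma S$ selects $Y\cap C_v$ from $C_v$ at $v$.
\end{obs}

\begin{proof}
Every probe from $v'$ extends to a probe from $v$. So every word of $\gamma S$ is the word of a probe from $v$ through $v'$, and every vertex of $Y\cap C_v$ is reached. Conversely, suppose a probe from $v$ with word in $\gamma S$ ends at $x\in C_v$. Since $v$ is clean, a probe with this word through $v'$ also ends at $x$, so $x\in Y$.
\end{proof}

Let $p_r:=(Q^22^{-j})^r$.

\begin{lem}\label{Guess}
Let $0\le r\le\ell$, and let $S$ be a random test with any distribution.
\begin{enumerate}[(a),font=\upshape]
\item From any state at which $\Pi_r$ starts, its branches can be chosen so that its hub $v$ is clean, and $S$ selects its output from $C_v$ at $v$ with probability at most $p_r$.
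\item Consider the $d$ consecutive executions of $\Pi_r$ within $\Pi_{r+1}$ (where $d=2$) or within the main procedure (where $r=\ell$ and $d=m$). Let $v'$ be the next vertex added after them. From any starting state, their branches can be chosen so that, for each possible $v'$, the test $S$ selects the union of their outputs from the union of their candidates at $v'$ with probability at most $Q^{2d-1}p_r^d$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds for $r=0$ by Lemma~\ref{Clean}.

We show that (a) implies (b) for the same $r$. The route from the first of the $d$ hubs to $v'$ has $2d-1$ steps. Let $\gamma$ be a uniformly random sequence of $2d-1$ labels, independent of $S$, and let $\gamma_i$ consist of its last $2(d-i)+1$ entries. Let $E_i$ be the event that $\gamma_iS$ selects the output of the $i$-th execution from its candidates at its hub. Choose the executions in order, applying (a) to $\gamma_iS$ conditioned on $E_1\cap\dots\cap E_{i-1}$. (If this event has probability 0, use any test.) Then all $d$ hubs are clean and $\Pr(E_1\cap\dots\cap E_d)\le p_r^d$. By Observation~\ref{Pullback}, all the $E_i$ occur if $S$ makes the selection in (b) and $\gamma$ is the true sequence of labels on the route. The latter event has probability $Q^{-(2d-1)}$ and is independent of $S$. This proves (b).

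We now show that (b) for $r$ implies (a) for $r+1$. Let $S'$ be an independent copy of $S$, and apply (b) to $S\cup S'$. Let $Y$ be the union of the two outputs, and choose a clean hub $v$ by Lemma~\ref{Clean}. For a $j$-element set $A\subset Y$, let $p(A)$ be the probability that $S$ selects $A$ from $C_v$ at $v$. If $S$ selects $A$ and $S'$ selects $Y\setminus A$, then $S\cup S'$ selects $Y$. These events are disjoint for distinct $A$, so
\[
\sum_Ap(A)\,p(Y\setminus A)\le Q^3p_r^2.
\]
The sum has $\binom{2j}{j}\ge4^j/(2j+1)\ge4^j/Q$ terms. Hence $p(A)\le Q^22^{-j}p_r=p_{r+1}$ for some $A$. Choose the branch that outputs $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Parameters}]
Each copy of $u_m$ lies in just one run. The set of words of all probes from it is a test that selects the committed vertices from all the candidates of this run at $u_m$. This test is determined by the lengths of the $s$ teeth, the labels of at most $2s$ steps along the spine, and the label of one step into each of the $jm$ committed vertices. So at most $(m+1)^sQ^{jm+2s}\le Q^{jm+3s}$ tests arise in this way. Let $S$ be uniformly distributed among them. Lemma~\ref{Guess}(b) with $r=\ell$ gives
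\[
Q^{-jm-3s}\le Q^{2m}p_\ell^m=Q^{2m}\,2^{-m\ell(j-2g)}.
\]
That is, $\ell(j-2g)\le g(j+2+3s/m)$, contrary to the hypothesis. So $G$ has neither a $(Q/2)$-queue layout nor a nonrepetitive $Q$-colouring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Small}]
Let $j:=g^2$, $\ell:=g+4$ and $m:=3g(g+5)$. Then $3s/m=g$, and
\[
\ell(j-2g)-g(j+2+3s/m)=g^2-10g.
\]
So Lemma~\ref{Parameters} applies for large $g$. Here $L=O(g^3)$ and $\log N=O(g^4)$, which gives $\log|V(G)|\le cg^62^g$ for some constant $c\ge1$. Given $n$, take the largest $g$ with $cg^62^g\le\log n$, and pad $G$ with isolated vertices. Then $g\le\log\log n$, and by maximality $2^g=\Omega(\log n/(\log\log n)^6)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Nonrep}]
Let $j:=4g$, $\ell:=3g$ and $m:=s$. For large $g$ we have $\ell(j-2g)=6g^2>g(4g+5)$. So Lemma~\ref{Parameters} gives a graph with layered treewidth 1, treewidth $O(g^2)$, and nonrepetitive chromatic number greater than $2^g$.
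\end{proof}

Two gaps remain. Can the factor $(\log\log n)^6$ be removed from Theorem~\ref{Small}? And can the bound in Theorem~\ref{Nonrep} be raised to $2^{\Omega(k)}$? The proof of Lemma~\ref{Folding} relies on the vertex order, and we know of no substitute for it for colourings.

\end{document}
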